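\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}
\title{Time-periodic solutions to the semilinear wave equation without monotonicity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\bf Abstract}\\
The forced semilinear wave equation on an interval is solved for time periods commensurable with the length, with no monotonicity of the nonlinear term. For analytic, asymptotically non-resonant nonlinearities there is a solution for every bounded forcing, where only a dense set of forcings was known to be admissible. For merely continuous nonlinearities the admissible forcings form a residual set. A Landesman-Lazer case is also treated. The proof uses the $L^1$-compactness of the nonlinear term integrated along characteristics, together with a bisection on each characteristic.
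\footnotetext[1]{2020 Mathematics Subject Classification 35B10, 35L71, 47H10.}
\footnotetext[2]{Key words; semilinear wave equation, forced vibrations, non-monotone nonlinearity, Kolmogorov-Riesz theorem.}

\section{Introduction.}
The forced vibrations of a semilinear string with fixed ends are governed by
\begin{align}
&\partial_t^2u-\partial_x^2u+f(x,t,u)=h(x,t),\qquad 0<x<\pi,\quad t\in\R,\nonumber\\
&u(0,t)=u(\pi,t)=0,\qquad u(x,t+T)=u(x,t).\label{wave}
\end{align}
Here $T=2\pi m/n$ with $m$ and $n$ coprime positive integers, and $h\in L^2(Q)$ with $Q=]0,\pi[\times(\R/T\Z)$. The function $f$ is measurable in $(x,t)\in Q$, continuous in $u$, and grows at most linearly. The operator $\Box=\partial_t^2-\partial_x^2$ has eigenfunctions $\sin(jx)e^{iknt/m}$ and eigenvalues
\begin{align*}
&\lambda_{jk}=j^2-\frac{k^2n^2}{m^2},\qquad j\in\N^*,\quad k\in\Z.
\end{align*}
The set $\sigma$ of eigenvalues is discrete, and $0\in\sigma$ has infinite multiplicity. A solution is a function $u\in L^2(Q)$ satisfying \eqref{wave} in either of two equivalent forms,\\
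the weak form:
\begin{align}
&\int_Q\big(u\,\Box\varphi+(f(x,t,u)-h)\varphi\big)dxdt=0,\qquad \varphi\in C^2(\bar Q),\quad \varphi(0,\cdot)=\varphi(\pi,\cdot)=0,
\end{align}
the Fourier form, in terms of the coefficients along the eigenfunctions:
\begin{align}
&\lambda_{jk}u_{jk}+\big(f(\cdot,\cdot,u)\big)_{jk}=h_{jk},\qquad j\in\N^*,\quad k\in\Z.
\end{align}
Functions on $Q$ are identified with their extensions, odd in $x$, to the torus $\T=(\R/2\pi\Z)\times(\R/T\Z)$. The closed characteristics $t+x=r$ of $\T$ are labelled by $r\in\Sc=\R/\theta\Z$, where $\theta=2\pi/n$ generates $2\pi\Z+T\Z$. The mean of a function $F$ over such a characteristic is
\begin{align}\label{df-Pi}
&\Pi F(r)=\frac{1}{2\pi m}\int_0^{2\pi m}F(x,r-x)dx.
\end{align}
All $L^q$-norms, measures of sets and mean values $\langle\cdot\rangle$ refer to normalized Lebesgue measure.

\medskip
Call $f$ {\it analytic} if for every $K>0$ there are $\rho,C>0$ such that, for a.a. $(x,t)$, the restriction of $f(x,t,\cdot)$ to $]-K,K[$ extends holomorphically to $\{|{\rm Re}\,z|<K,\ |{\rm Im}\,z|<\rho\}$ and is bounded there by $C$. Every real analytic $f=g(u)$ has this property. Call $f$ {\it analytic in a strip} if there are $\rho,C>0$ such that a.a. $f(x,t,\cdot)$ extend holomorphically to $\{|{\rm Im}\,z|<\rho\}$ with $|f|\leq C(1+|z|)$.

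\medskip
Two theorems are proven. The first one holds under the usual non-resonance condition at infinity,
\begin{align}\label{NR}
&|f(x,t,u)-\lambda u|\leq\kappa|u|+C_0,\qquad\text{for some }\lambda\in\R,\quad 0\leq\kappa<{\rm dist}(-\lambda,\sigma),\quad C_0>0.
\end{align}
For $f=g(u)$ this means that all limit points of $g(u)/u$ as $|u|\rightarrow\infty$ lie strictly between the same two consecutive points of $-\sigma$.

\begin{theorem}\label{th1}
\hspace*{1.in}\\
Assume \eqref{NR}.\\
(i) If $f$ is analytic, then \eqref{wave} has a bounded solution for every $h\in L^2(Q)$ with $\Pi h\in L^\infty$, in particular for every $h\in L^\infty(Q)$.\\
(ii) If $f$ is analytic in a strip, then \eqref{wave} has a solution for every $h\in L^2(Q)$.\\
(iii) With no further assumption on $f$, \eqref{wave} has a solution for every $h$ in a set $\mathcal H$ which meets each of $L^2(Q)$, $L^\infty(Q)$ and $C(\bar Q)$ in a dense $G_\delta$ subset.
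\end{theorem}
The second theorem allows resonance at the eigenvalue $0$. Denote by $\lambda_*$ the smallest positive element of $-\sigma$, which is $3$ when $T=2\pi$.

\begin{theorem}\label{th2}
\hspace*{1.in}\\
Let $f$ be analytic. Assume that for some $0<\kappa<\lambda_*$ and $C_0,\delta,L>0$,
\begin{align}\label{LL}
&|f(x,t,u)|\leq\kappa|u|+C_0,\qquad\text{and}\qquad f(x,t,u)\,{\rm sgn}(u)\geq\delta\quad\text{for }|u|\geq L.
\end{align}
Then \eqref{wave} has a bounded solution for every $h\in L^2(Q)$ with $\Pi h=0$.
\end{theorem}
For instance, by Theorem \ref{th1} (ii),
\begin{align}\label{example}
&\Box u+\lambda u+\mu\sin u=h,\qquad -\lambda\notin\sigma,
\end{align}
is solvable for all $\mu\in\R$ and all $h\in L^2(Q)$. The nonlinear term is monotone only for $|\mu|\leq|\lambda|$.

\medskip
The classical theory of \eqref{wave} requires $f$ to be monotone in $u$. Small nonlinear terms are studied in \cite{Ra}, \cite{Lo}, and conditions of the type \eqref{NR} in \cite{BN2}, \cite{MW}. The monotone counterpart of Theorem \ref{th2} is due to Brezis and Nirenberg \cite{BN1}. Monotonicity is what allows weak limits to be taken in the kernel of $\Box$, where there is no compactness. For Lipschitz continuous, non-monotone, non-resonant terms, Willem \cite{W} and Hofer \cite{H} obtained solutions for a dense set of $h$. Their arguments do not tell whether a given $h$ belongs to that set. Solvability for every forcing has since been an open problem, as far as I know even for \eqref{example} with $|\mu|$ large. Surveys are given in \cite{B} and \cite{CCDS}. Other non-monotone results use a symmetry that removes the kernel \cite{Co}, a small parameter \cite{BB}, or a large forcing of a special type \cite{CU}, \cite{CP}. An example in \cite{CC} shows that continuous solutions cannot be expected, even for smooth data.

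\medskip
The theorems above solve this problem for analytic nonlinearities. For nonlinearities that are only continuous they fall short of a full answer. Density is improved to residuality and the Lipschitz condition is removed, but the forcings outside $\mathcal H$ remain undecided.

\medskip
The method comes from the work of Arkeryd and Nouri \cite{AN} on the stationary Broadwell model, another problem in the plane with two families of characteristics and no smoothing. There the gain term, integrated along one family, is shown to be compact in $L^1$ by the Kolmogorov-Riesz theorem \cite{K}, \cite{R}, after removal of a small set of characteristics where the unknown is large. The unknown is then squeezed between lower and upper approximations which inherit this compactness. The gap closes because the problem left on each characteristic has only one solution.

For \eqref{wave} the problem left on a characteristic is a scalar equation, which has several roots when $f$ is not monotone. The lower and upper approximations are therefore produced by a bisection which singles out one root. Its sign tests use oscillating thresholds, and this makes the root depend continuously on the equation, in $L^2$. Continuous selections in $L^1$ without convexity go back to \cite{AC}, \cite{F}, \cite{BC}, and the stability of sign-changing roots is used for implicit equations in \cite{Ri}. Lemma \ref{continuity} below is of that type, and is given a direct proof.

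\medskip
Section \ref{approximations} reduces \eqref{wave} to an equation on each characteristic, proves the compactness of these equations, and defines the approximations. Section \ref{limit} passes to the limit and concludes with a fixed point argument.

\section{Approximations.}\label{approximations}
The two theorems are proven together. For Theorem \ref{th1}, $\lambda$ is the number in \eqref{NR}. For Theorem \ref{th2}, take $\lambda=\kappa$ and increase $L$ so that $\kappa L\geq\delta$. In both cases $0<d:={\rm dist}(-\lambda,\sigma)\leq|\lambda|$. Set
\begin{align*}
&b(x,t,u)=f(x,t,u)-\lambda u,\qquad f_\tau(x,t,u)=\lambda u+\tau b(x,t,u),\qquad 0\leq\tau\leq1,
\end{align*}
so that $|b|\leq2\kappa|u|+C_0$. Extend $b$ to $\T\times\R$ by $b(-x,t,u)=-b(x,t,-u)$. Then $b(u):=b(\cdot,\cdot,u)$ is odd in $x$ when $u$ is. The extension preserves \eqref{NR}, \eqref{LL} and analyticity.

The operator $\Pi$ preserves mean values and is a contraction from $L^q(\T)$ to $L^q(\Sc)$. For $p\in L^2(\Sc)$ put
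\begin{align*}
&Ep(x,t)=p(t+x)-p(t-x).
\end{align*}
For $\mu\in\{0,\lambda\}$, let $\K_\mu$ be the operator on $L^2(Q)$ that divides the Fourier coefficients with $\lambda_{jk}\neq0$ by $\lambda_{jk}+\mu$ and annihilates the others. Write $\K=\K_\lambda$. The first lemma is classical (cf.\ \cite{Lo}, \cite{B}).

\begin{lemma}\label{linear}
\hspace*{1.in}\\
$E\Pi$ is the orthogonal projection of $L^2(Q)$ onto the kernel of $\Box$, and $\Pi Ep=p-\langle p\rangle$. The operator $\K_\mu$ is compact from $L^2(Q)$ to $C(\T)$, and $\Pi\K_\mu=0$. For $F\in L^2(Q)$, the unique solution to $\Box u+\lambda u=F$ is $u=\lambda^{-1}E\Pi F+\K F$, and $\|u\|_2\leq d^{-1}\|F\|_2$.
\end{lemma}
\underline{Proof of Lemma \ref{linear}.}\\
For $j,k\in\Z$, $\Pi$ maps $e^{i(jx+knt/m)}$ to $e^{ijr}$ if $mj=nk$, and to $0$ otherwise. This gives the identities. Next, $m^2\lambda_{jk}$ is the product of the integers $mj-n|k|$ and $mj+n|k|$, which determine $(j,|k|)$. Hence
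\begin{align*}
&\sum_{\lambda_{jk}\neq0}\lambda_{jk}^{-2}\leq4m^4\Big(\sum_{a\geq1}a^{-2}\Big)^2<\infty.
\end{align*}
Moreover $|\lambda_{jk}|\leq(1+|\lambda|/d)|\lambda_{jk}+\lambda|$. By the Cauchy-Schwarz inequality, the Fourier series of $\K_\mu F$ converges absolutely, with tails that are uniformly small for $\|F\|_2\leq1$. So $\K_\mu$ is compact. The last statement is read off the Fourier form. \cqfd

Consider the family of problems
\begin{align}\label{tau-problem}
&\Box u+f_\tau(x,t,u)=h,\qquad 0\leq\tau\leq1,
\end{align}
with the boundary and periodicity conditions of \eqref{wave}. A hat denotes a function on $\T$ written in the characteristic variables $r=t+x$ and $s=t-x$. It is then $4\pi m$-periodic in each of them. For $p\in L^2(\Sc)$ and $w\in C(\T)$, define the integrated nonlinear term
\begin{align}\label{df-Gamma}
&\Gamma_{p,w}(r,c)=\frac{1}{4\pi m\lambda}\int_0^{4\pi m}\hat b\big(r,s,c-p(s)+\hat w(r,s)\big)ds,\qquad r\in\Sc,\quad c\in\R.
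\end{align}
This is $\lambda^{-1}\Pi$ applied to $b(x,t,c-p(t-x)+w(x,t))$. For a.a. $r$ it is continuous in $c$. On the characteristic $t+x=r$, $Ep$ equals $p(r)-p(s)$. Hence
\begin{align*}
&\lambda^{-1}\Pi\, b(Ep+w)(r)=\Gamma_{p,w}(r,p(r)),\qquad\text{a.a. }r.
\end{align*}
Set $H=\lambda^{-1}\Pi h$. By Lemma \ref{linear}, the solutions to \eqref{tau-problem} are the functions $u=Ep+w$ with
\begin{align}
&p(r)+\tau\Gamma_{p,w}(r,p(r))=H(r),\qquad\text{a.a. }r\in\Sc,\label{kernel-eq}\\
&w=\K\big(h-\tau b(Ep+w)\big).\label{range-eq}
\end{align}
For such a pair, $\lambda p$ is the image under $\Pi$ of an odd function. Therefore
\begin{align}\label{p-mean}
&\langle p\rangle=0,\qquad p=\Pi u,\qquad \|p\|_q\leq\|u\|_q,\quad q=1,2.
\end{align}

One more inequality is needed for Theorem \ref{th2}. Let $I(r,c)$ be the mean in $s$ of $\hat f_\tau(r,s,c-p(s)+\hat w(r,s))$. If $\Pi w=0$, then
\begin{align}\label{I-Gamma}
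&I(r,c)=\lambda\big(c+\tau\Gamma_{p,w}(r,c)-\langle p\rangle\big).
\end{align}
Since $\lambda=\kappa$ and $\kappa L\geq\delta$, every $f_\tau$ satisfies \eqref{LL}. Consequently,
\begin{align*}
&f_\tau(x,t,\xi)\geq\delta-(\delta+\kappa L+C_0+\kappa\xi^-)1_{\xi<L},\qquad \xi^-=\max(-\xi,0).
\end{align*}
Let $\|w\|_\infty\leq K$, $c\geq2(L+K)$ and $\xi=c-p(s)+\hat w(r,s)$. Then $\xi<L$ implies $p(s)>c/2$, and $\xi^-\leq(p(s)-c)^++K$. So, with $C_K$ independent of $\tau$, $p$, $w$ and $c$,
\begin{align}\label{sign}
&\pm I(r,\pm c)\geq\delta-\frac{C_K\|p\|_1}{c}-\kappa\langle(\pm p-c)^+\rangle,\qquad c\geq2(L+K).
\end{align}
The inequality with the lower signs follows from the other one applied to $-f(x,t,-\xi)$, $-p$ and $-w$.

\begin{lemma}\label{apriori}
\hspace*{1.in}\\
There is $R_0$ such that $\|u\|_2\leq R_0$ for every $\tau\in[0,1]$ and every solution $u$ to \eqref{tau-problem}.
\end{lemma}
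\underline{Proof of Lemma \ref{apriori}.}\\
Under \eqref{NR},\,\ $d\|u\|_2\leq\|h\|_2+\kappa\|u\|_2+C_0$, and $\kappa<d$.

For Theorem \ref{th2} the estimate follows the pattern of \cite{BN1}. Constants $C$ do not depend on $\tau$ or $u$. Put $F=f_\tau(\cdot,\cdot,u)$. Then $\Pi F=\Pi h=0$, $\Box w=h-F$ and $w=\K_0(h-F)$, so that $\|w\|_\infty\leq C\|h-F\|_2$. Since $F$ is orthogonal to $Ep$,
\begin{align}\label{energy}
&\langle Fu\rangle=\langle hw\rangle-\langle w\,\Box w\rangle\leq C\|h-F\|_2+\lambda_*^{-1}\|h-F\|_2^2.
\end{align}
By \eqref{LL},
\begin{align*}
&Fu\geq|F||u|-C,\qquad |F||u|\geq\kappa^{-1}|F|(|F|-C_0),\qquad |F||u|\geq\delta(|u|-L).
\end{align*}
As $\kappa<\lambda_*$, the first two inequalities and \eqref{energy} give $\|F\|_2\leq C$. Hence $\|w\|_\infty\leq C$. The first and third inequalities then give $\|p\|_1\leq\|u\|_1\leq C$.

Now $I(r,p(r))=\Pi F(r)=0$ for a.a. $r$. By \eqref{sign} there is a constant $c_1$ such that
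\begin{align*}
&\kappa\langle(p-p(r))^+\rangle\geq\frac{\delta}{2}\qquad\text{for a.a. }r\text{ with }p(r)\geq c_1.
\end{align*}
But $\langle(p-c)^+\rangle\rightarrow0$ when $c$ tends to the essential supremum of $p$, finite or not. So $p\leq c_1$ a.e. In the same way $p\geq-c_1$, and $\|u\|_\infty\leq C$. \cqfd

Let $Y$ be the Fr\'echet space of functions $G(r,c)$ on $\Sc\times\R$, measurable in $r$ and continuous in $c$, with finite seminorms
\begin{align*}
&|G|_K=\Big\langle\sup_{|c|\leq K}|G(\cdot,c)|\Big\rangle,\qquad K\in\N^*.
\end{align*}
Every convergent sequence in $Y$ has a subsequence which, for a.a. $r$, converges locally uniformly in $c$. For $R\in\N^*$, let $W_R$ be the closure in $C(\T)$ of $\{\K F;\ \|F\|_2\leq R\}$. It is convex and compact. Its elements are odd in $x$, and satisfy $\Pi w=0$ and $\|w\|_\infty\leq\|\K\|R$. Define
\begin{align*}
&A_R=\Big\{(p,w)\in L^2(\Sc)\times W_R;\ \|p\|_2\leq R,\ |\langle p\rangle|\leq\frac1R\Big\},\\
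&\G_R=\text{the closure in }Y\text{ of }\{\tau\Gamma_{p,w};\ 0\leq\tau\leq1,\ (p,w)\in A_R\}.
\end{align*}
These sets do not depend on $h$. The next lemma plays the part of the compactness of the integrated gain term in \cite{AN}. No regularity of $p$ is assumed in it.

\begin{lemma}\label{compactness}
\hspace*{1.in}\\
$\G_R$ is compact in $Y$. The map $(p,w)\mapsto\Gamma_{p,w}$ is continuous from $L^2(\Sc)\times C(\T)$ to $Y$.
\end{lemma}
\underline{Proof of Lemma \ref{compactness}.}\\
Fix $K$, and let $|c|\leq K$, $(p,w)\in A_R$ and $\Gamma=\Gamma_{p,w}$. Constants $C$ may depend on $K$ and $R$. Clearly $|\Gamma|_K\leq C$. For $\Lambda\geq1$, consider the set of characteristics $B=\{s;\ |p(s)|>\Lambda\}$. Since
\begin{align*}
&\langle1_B(1+|p|)\rangle\leq\frac{2R^2}{\Lambda},
\end{align*}
the contribution of $B$ to \eqref{df-Gamma} is at most $C/\Lambda$. For $s\notin B$, the last argument of $\hat b$ stays in
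\begin{align*}
&J=\{\xi;\ |\xi|\leq\Lambda+K+\|\K\|R\}.
\end{align*}
Let $\omega(\rho)$ be the mean in $(r,s)$ of the modulus of continuity of $\hat b(r,s,\cdot)$ on $J$, evaluated at $\rho$. By dominated convergence, $\omega(\rho)\rightarrow0$ when $\rho\rightarrow0$. First,
\begin{align}\label{equi-c}
&\Big\langle\sup_{|c|,|c'|\leq K,\ |c-c'|\leq\rho}|\Gamma(\cdot,c)-\Gamma(\cdot,c')|\Big\rangle\leq\frac{C}{\Lambda}+\frac{\omega(\rho)}{|\lambda|}.
\end{align}
Second, a translation in $r$ acts neither on $p(s)$ nor on $B$. Therefore
\begin{align}\label{equi-r}
&\|\Gamma(\cdot+y,c)-\Gamma(\cdot,c)\|_1\leq\frac{C}{\Lambda}+\frac{\omega(\rho_y)}{|\lambda|}+\frac{1}{|\lambda|}\Big\langle\sup_{\xi\in J}|\hat b(r+y,s,\xi)-\hat b(r,s,\xi)|\Big\rangle,
\end{align}
where $\rho_y=\sup_{w\in W_R}\|\hat w(\cdot+y,\cdot)-\hat w\|_\infty$ and the last mean is in $(r,s)$. When $y\rightarrow0$, $\rho_y\rightarrow0$ by the compactness of $W_R$. The last term also tends to zero, because translations are continuous on integrable $C(J)$-valued functions.

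Choose $\Lambda$ large, then $\rho$ and $y$ small. The left-hand sides of \eqref{equi-c} and \eqref{equi-r} are then small, uniformly on $A_R$. By \eqref{equi-r} and the Kolmogorov-Riesz theorem, the functions $\Gamma(\cdot,c)$ form a relatively compact subset of $L^1(\Sc)$ for each fixed $c$. Use this at the points of a finite $\rho$-net of $[-K,K]$, together with \eqref{equi-c}. It follows that the family of all $\Gamma$ is totally bounded for $|\cdot|_K$. Since $K$ is arbitrary, $\G_R$ is compact.

If $(p_\nu,w_\nu)\rightarrow(p,w)$, any subsequence has a further subsequence along which $p_\nu\rightarrow p$ a.e. with an integrable majorant. Along it,
\begin{align*}
&\sup_{|c|\leq K}|\hat b(r,s,c-p_\nu(s)+\hat w_\nu)-\hat b(r,s,c-p(s)+\hat w)|\rightarrow0
\end{align*}
a.e., and in $L^1$ by dominated convergence. This proves the continuity. \cqfd

From now on $R$ is a fixed integer such that
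\begin{align}\label{df-R}
&R\geq R_0+1,\qquad R\geq\|h\|_2+2\kappa(R_0+1)+C_0,
\end{align}
and also $R\geq2\lambda/\delta$ in the case of Theorem \ref{th2}. For $G\in\G_R$, set
\begin{align*}
&\Psi_G(r,c)=c+G(r,c)-H(r).
\end{align*}

\begin{lemma}\label{barriers}
\hspace*{1.in}\\
There is a positive $M\in L^2(\Sc)$, bounded if $H$ is bounded, such that for every $G\in\G_R$,
\begin{align*}
&\Psi_G(r,-M(r))<0<\Psi_G(r,M(r)),\qquad\text{a.a. }r.
\end{align*}
\end{lemma}
\underline{Proof of Lemma \ref{barriers}.}\\
It is enough to prove $\pm\Psi_G(r,\pm M(r))\geq\epsilon_0$ for $G=\tau\Gamma_{p,w}$ and $(p,w)\in A_R$, with a fixed $\epsilon_0>0$, since this inequality passes to limits in $Y$.

Under \eqref{NR}, $|G(r,c)|\leq\gamma|c|+C_1$, with $\gamma=\kappa/|\lambda|<1$ and $C_1$ independent of $(\tau,p,w)$. Take $M=(|H|+C_1+1)/(1-\gamma)$ and $\epsilon_0=1$.

For Theorem \ref{th2}, $H=0$ and $\langle(\pm p-c)^+\rangle\leq R^2/c$. By \eqref{sign}, $\pm I(r,\pm M)\geq3\delta/4$ for a large enough constant $M$. Since $\lambda|\langle p\rangle|\leq\delta/2$, \eqref{I-Gamma} gives $\pm\lambda\Psi_G(r,\pm M)\geq\delta/4$. \cqfd

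Denote by $\G\subset\G_R$ the closure in $Y$ of
\begin{align*}
&\{\tau\Gamma_{p,w};\ 0\leq\tau\leq1,\ (p,w)\in A_R,\ |p|\leq M\}.
\end{align*}
It is compact and contains $0$.

Say that a function $\varphi$ on $\Sc$ {\it avoids} a set $\mathcal S\subset L^1(\Sc)$ if, for every $\psi\in\mathcal S$, the set $\{\varphi=\psi\}$ has measure zero. A compact set can be avoided by oscillating fast enough.

\begin{lemma}\label{avoid}
\hspace*{1.in}\\
Let $\mathcal S$ be compact in $L^1(\Sc)$.\\
(a) For every $\epsilon>0$ there is a measurable $\eta$ with $\epsilon\leq\eta\leq2\epsilon$ which avoids $\mathcal S$.\\
(b) The set of $h$ for which $\lambda^{-1}\Pi h$ avoids $\mathcal S$ is a dense $G_\delta$ in each of $L^2(Q)$, $L^\infty(Q)$ and $C(\bar Q)$.
\end{lemma}
\underline{Proof of Lemma \ref{avoid}.}\\
For $a\in\N^*$, let $U_a$ be the set of $\varphi\in L^2(\Sc)$ such that $|\{\varphi=\psi\}|<1/a$ for all $\psi\in\mathcal S$. The functions in $L^2(\Sc)$ that avoid $\mathcal S$ form the set $\bigcap_aU_a$.

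Each $U_a$ is open. Indeed, let $\varphi_\nu\rightarrow\varphi$ with $|\{\varphi_\nu=\psi_\nu\}|\geq1/a$ and $\psi_\nu\in\mathcal S$. Along a subsequence, $\varphi_\nu\rightarrow\varphi$ and $\psi_\nu\rightarrow\psi\in\mathcal S$ a.e. The points lying in infinitely many of the sets $\{\varphi_\nu=\psi_\nu\}$ form a set of measure at least $1/a$, on which $\varphi=\psi$ a.e.

Let $\zeta_N(r)=2\,{\rm dist}(Nr/\theta,\Z)-\frac12$ for $N\in\N^*$. This function is continuous, has mean zero, and is uniformly distributed over $[-\frac12,\frac12]$ on each of its periods. For any $\varphi\in L^2(\Sc)$ and $e>0$,
\begin{align}\label{oscillation}
&\varphi+e\zeta_N\in U_a\qquad\text{for }N\text{ large enough.}
\end{align}
Otherwise, along a subsequence, $|\{e\zeta_N=\psi_N-\varphi\}|\geq1/a$ with $\psi_N\in\mathcal S$ and $\psi_N\rightarrow\psi$ in $L^1$. Given $\rho>0$, take a step function $\chi$ with $|\{|\psi-\varphi-\chi|>\rho\}|<\rho$. For large $N$ in the subsequence,
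\begin{align*}
&|\{|e\zeta_N-\chi|\leq2\rho\}|\geq\frac1a-2\rho.
\end{align*}
Considering each interval where $\chi$ is constant, the upper limit of the left-hand side is at most $4\rho/e$. This is a contradiction for small $\rho$.

The set $X=\{\epsilon\leq\varphi\leq2\epsilon\}$ is closed in $L^2(\Sc)$. If $\varphi\in X$ and $0<\rho<1$, then $(1-\rho)\varphi+\frac32\rho\epsilon+\rho\epsilon\zeta_N$ belongs to $X$. So $U_a\cap X$ is dense in $X$ by \eqref{oscillation}, and (a) follows from Baire's theorem.

The set of $h$ with $\lambda^{-1}\Pi h\in U_a$ is open in each of the three spaces in (b). It is dense by \eqref{oscillation}, since adding the continuous function $e\lambda E\zeta_N$ to $h$ adds $e\zeta_N$ to $\lambda^{-1}\Pi h$. Baire's theorem gives (b). \cqfd

The approximations can now be defined. Let $(q_l)_{l\in\N^*}$ be a sequence of rationals in which every rational occurs infinitely often. For each $l$, the set $\{\pm\Psi_G(\cdot,q_l);\ G\in\G\}$ is compact in $L^1(\Sc)$. By Lemma \ref{avoid} (a) there is a threshold $\eta_l$, with $1/l\leq\eta_l\leq2/l$, such that
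\begin{align}\label{no-tie}
&\text{for every }G\in\G,\qquad|\Psi_G(r,q_l)|\neq\eta_l(r)\quad\text{for a.a. }r.
\end{align}
For $G\in\G$, start from $\alpha_0^G=-M$ and $\beta_0^G=M$, and set
\begin{align}
&\alpha_l^G(r)=\begin{cases}q_l&\text{if }\alpha_{l-1}^G(r)<q_l<\beta_{l-1}^G(r)\text{ and }\Psi_G(r,q_l)<-\eta_l(r),\\ \alpha_{l-1}^G(r)&\text{otherwise,}\end{cases}\label{df-alpha}\\
&\beta_l^G(r)=\begin{cases}q_l&\text{if }\alpha_{l-1}^G(r)<q_l<\beta_{l-1}^G(r)\text{ and }\Psi_G(r,q_l)>\eta_l(r),\\ \beta_{l-1}^G(r)&\text{otherwise.}\end{cases}\label{df-beta}
\end{align}
These functions are measurable. By Lemma \ref{barriers} and induction on $l$, for a.a. $r$,
\begin{align}
&-M\leq\alpha_{l-1}^G\leq\alpha_l^G<\beta_l^G\leq\beta_{l-1}^G\leq M,\label{nested}\\
&\Psi_G(r,\alpha_l^G(r))<0<\Psi_G(r,\beta_l^G(r)).\label{bracket}
\end{align}

\section{Passage to the limit when $l\rightarrow+\infty$.}\label{limit}
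This section consists of four lemmas. Lemma \ref{no-flat} excludes intervals of roots. In Lemma \ref{convergence} the lower and upper approximations are shown to have a common limit, and in Lemma \ref{continuity} this limit is shown to be continuous in $G$. Lemma \ref{fixed-point} produces the solution.

The set $\mathcal H$ of Theorem \ref{th1} (iii) is the set of $h$ for which $\lambda^{-1}\Pi h$ avoids each of the countably many sets
\begin{align*}
&\{q+G(\cdot,q);\ G\in\G_{R'}\},\qquad q\in\mathbb Q,\quad R'\in\N^*.
\end{align*}
These sets are compact in $L^1(\Sc)$ by Lemma \ref{compactness}, and they do not depend on $h$. By Lemma \ref{avoid} (b) and Baire's theorem, $\mathcal H$ has the stated properties. In the rest of the section, $f$ and $h$ satisfy the assumptions of one of the three parts of Theorem \ref{th1}, or those of Theorem \ref{th2}.

\begin{lemma}\label{no-flat}
\hspace*{1.in}\\
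Let $G\in\G$. For a.a. $r$, there is no open interval on which $\Psi_G(r,\cdot)$ vanishes identically.
\end{lemma}
\underline{Proof of Lemma \ref{no-flat}.}\\
If $h\in\mathcal H$, then for a.a. $r$ the function $\Psi_G(r,\cdot)$ has no rational root, and the lemma follows.

In the other cases $G(r,\cdot)$ is real analytic on $\R$ for a.a. $r$. To see this, fix $K$ and first take $G=\tau\Gamma_{p,w}$ with $(p,w)\in A_R$ and $|p|\leq M$. In Theorem \ref{th1} (i) and in Theorem \ref{th2}, $M$ is bounded, so $-p(s)+\hat w(r,s)$ stays in a fixed bounded interval. The integrand of \eqref{df-Gamma} then extends holomorphically in $c$ to a rectangle
\begin{align*}
&\{|{\rm Re}\,c|<K,\ |{\rm Im}\,c|<\rho\},
\end{align*}
where it is bounded by a constant. Neither $\rho$ nor the constant depends on $(p,w)$. In Theorem \ref{th1} (ii) the same holds with the bound $C(1+|p(s)|)$, whose mean is at most $C(1+R)$. In both situations $G(r,\cdot)$ has a holomorphic extension to the rectangle, with a bound independent of $(\tau,p,w)$. By Vitali's theorem this remains true, for a.a. $r$, for limits in $Y$.

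So $\Psi_G(r,\cdot)$ is real analytic on $\R$. It is not identically zero by Lemma \ref{barriers}, hence its roots are isolated. \cqfd

\begin{lemma}\label{convergence}
\hspace*{1.in}\\
For every $G\in\G$, the sequences $(\alpha_l^G)$ and $(\beta_l^G)$ converge a.e. and in $L^2(\Sc)$ to the same limit $Z(G)$. It satisfies $|Z(G)|\leq M$ and
\begin{align}\label{root}
&\Psi_G\big(r,Z(G)(r)\big)=0,\qquad\text{a.a. }r.
\end{align}
\end{lemma}
\underline{Proof of Lemma \ref{convergence}.}\\
By \eqref{nested}, the sequences converge a.e. and in $L^2$ to limits $\alpha\leq\beta$. Suppose that $\alpha(r)<\beta(r)$, and let $q$ be a rational between these values. It lies strictly between $\alpha_l^G(r)$ and $\beta_l^G(r)$ for all $l$. So whenever $q_l=q$, neither sign test in \eqref{df-alpha}-\eqref{df-beta} succeeds, and
\begin{align*}
&|\Psi_G(r,q)|\leq\eta_l(r)\leq\frac2l.
\end{align*}
This occurs for infinitely many $l$, hence $\Psi_G(r,q)=0$. By continuity, $\Psi_G(r,\cdot)$ vanishes on $]\alpha(r),\beta(r)[$. Lemma \ref{no-flat} thus gives $\alpha=\beta$ a.e. Passing to the limit in \eqref{bracket} gives \eqref{root}. \cqfd

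\begin{lemma}\label{continuity}
\hspace*{1.in}\\
The map $Z$ is continuous from $\G$ to $L^2(\Sc)$. In particular $Z(\G)$ is compact in $L^2(\Sc)$.
\end{lemma}
\underline{Proof of Lemma \ref{continuity}.}\\
Let $G_\nu\rightarrow G$ in $\G$, and fix $l$. The numbers $\alpha_l^G(r)$ and $\beta_l^G(r)$ depend on $G$ only through the outcomes of the $2l$ tests
\begin{align*}
&\Psi_G(r,q_i)<-\eta_i(r),\qquad\Psi_G(r,q_i)>\eta_i(r),\qquad1\leq i\leq l.
\end{align*}
Let $D_\nu$ be the set of $r$ where one of these outcomes differs for $G_\nu$ and $G$. For each $i$, $\Psi_{G_\nu}(\cdot,q_i)\rightarrow\Psi_G(\cdot,q_i)$ in measure. By \eqref{no-tie}, the limit differs from $\pm\eta_i$ a.e. Hence $|D_\nu|\rightarrow0$.

Outside $D_\nu$, both $Z(G_\nu)(r)$ and $Z(G)(r)$ lie in $[\alpha_l^G(r),\beta_l^G(r)]$. Therefore
\begin{align*}
&\|Z(G_\nu)-Z(G)\|_2\leq\|\beta_l^G-\alpha_l^G\|_2+2\|M1_{D_\nu}\|_2.
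\end{align*}
Let $\nu\rightarrow+\infty$, then $l\rightarrow+\infty$, and use Lemma \ref{convergence}. \cqfd

\begin{lemma}\label{fixed-point}
\hspace*{1.in}\\
There are $p\in L^2(\Sc)$ with $|p|\leq M$ and $w\in W_R$ such that $u=Ep+w$ is a solution to \eqref{wave}.
\end{lemma}
\underline{Proof of Lemma \ref{fixed-point}.}\\
The set $\mathcal C=\{p\in L^2(\Sc);\ |p|\leq M\}\times W_R$ is closed and convex in $L^2(\Sc)\times C(\T)$. Define on $\mathcal C$ the continuous cutoff
\begin{align*}
&\tau(p,w)=\Big(1-(\|p\|_2-R_0)^+-(\|Ep+w\|_2-R_0)^+-R|\langle p\rangle|\Big)^+\in[0,1],
\end{align*}
and the map
\begin{align*}
&\mathcal T(p,w)=\Big(Z\big(\tau(p,w)\Gamma_{p,w}\big),\ \K\big(h-\tau(p,w)\,b(Ep+w)\big)\Big).
\end{align*}
If $\tau(p,w)>0$, then $\|p\|_2$ and $\|Ep+w\|_2$ are smaller than $R_0+1$, and $|\langle p\rangle|<1/R$. By \eqref{df-R} it follows that $(p,w)\in A_R$, and so
\begin{align*}
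&\tau(p,w)\Gamma_{p,w}\in\G,\qquad\|h-\tau(p,w)\,b(Ep+w)\|_2\leq R.
\end{align*}
These two properties also hold if $\tau(p,w)=0$. Thus $\mathcal T$ is well defined, and maps $\mathcal C$ into its compact subset $Z(\G)\times W_R$. It is continuous by Lemmas \ref{linear}, \ref{compactness} and \ref{continuity}, together with the continuity of $u\mapsto b(u)$ in $L^2$. By Schauder's theorem, $\mathcal T$ has a fixed point $(p,w)$.

By \eqref{root}, this pair satisfies \eqref{kernel-eq}-\eqref{range-eq} with $\tau=\tau(p,w)$. So $u=Ep+w$ solves \eqref{tau-problem} for this value of $\tau$. Lemma \ref{apriori} and \eqref{p-mean} give
\begin{align*}
&\|p\|_2\leq\|u\|_2\leq R_0,\qquad\langle p\rangle=0.
\end{align*}
Hence $\tau(p,w)=1$, and $u$ solves \eqref{wave}. \cqfd

If $\Pi h$ is bounded, then so are $M$ and $u$. Theorems \ref{th1} and \ref{th2} are proven.

\end{document}
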